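\documentclass[10pt, leqno]{article}
\usepackage{amssymb, amsmath, amsthm}
\usepackage[T1]{fontenc}
\usepackage{indentfirst}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}

\newcommand\T{\mathbb T}
\newcommand\D{\mathbb D}
\newcommand\B{{\mathfrak B}}
\newcommand\eps{\varepsilon}
\let\phi=\varphi

\title{\bf Decompactification by an explicit weight \\ on Bergman spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\noindent {\bf Abstract.} We give a short proof of a theorem of Lef\`evre, Li, Queff\'elec and
Rodr{\'\i}guez-Piazza: some weight $w$ makes $M_w C_\phi$ bounded and non-compact on the Bergman
space $\B^2_\alpha$ exactly when $\|\phi\|_\infty = 1$. The weight is given by a formula, and the
verification rests on Littlewood's subordination principle and the Cauchy-Schwarz inequality. The
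proof also applies to $\B^p_\alpha$ and $H^p$, for $0 < p < \infty$.

\section{Introduction}

A compact composition operator $C_\phi$ may lose its compactness, while staying bounded, when it is
multiplied by a weight $w$. Lef\`evre, Li, Queff\'elec and Rodr{\'\i}guez-Piazza showed that such a
weight exists as soon as $\|\phi\|_\infty = 1$, first on the Hardy space $H^2$
(\cite[Section~6]{LLQR-Hardy}), and then on the weighted Bergman spaces $\B^2_\alpha$,
$\alpha > -1$ (\cite[Theorem~4.2]{LLQR}, the main result of that paper). Earlier,
Gallardo-Guti\'errez, Kumar and Partington (\cite[Section~2.1]{GKP}) had found that the same
condition characterizes the symbols for which some $w \in H^2$ makes $M_w C_\phi$ unbounded on
$H^2$.

The proof in \cite{LLQR}, the only one we know of for Bergman spaces, uses the Carleson embedding
theorem and its compact version to turn the question into one about measures. It then builds an
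auxiliary function by conformal mapping, raises it to a power found by an intermediate value
argument, and adds up such powers by a gliding hump induction on four sequences.

In Section~\ref{sec main}, we write down a weight directly, from any sequence $(a_n)$ such that
$\phi (a_n)$ tends fast enough to a point of the unit circle. The argument uses no Carleson measure
and no gliding hump, and it does not matter whether $C_\phi$ is compact. That section contains the
entire proof.

In Section~\ref{sec complements}, we add two complements: the case of $\B^p_\alpha$ and $H^p$, and
a short proof of the statement on measures used in \cite{LLQR}.

\section{Notation and background}

Let $\D$ be the unit disk, $\T = \partial \D$, and $A$ the normalized area measure on $\D$. We fix
$\alpha > -1$ and put
\[
\gamma = \alpha + 2 \, , \qquad dA_\alpha (z) = (\alpha + 1) (1 - |z|^2)^\alpha \, dA (z) \, .
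\]
The analytic functions in $L^2 (A_\alpha)$ form the Hilbert space $\B^2_\alpha$, whose norm is
written $\| \cdot \|$. For $\phi \colon \D \to \D$ and $w$ analytic, we set
$C_\phi f = f \circ \phi$ and $M_w C_\phi f = w \, (f \circ \phi)$.

We need three classical facts (see \cite{CM} or \cite{Duren}). First, the normalized reproducing
kernels
\[
k_a (z) = \frac{(1 - |a|^2)^{\gamma/2}}{(1 - \bar a z)^\gamma} \, , \qquad a \in \D \, ,
\]
are unit vectors such that
\begin{equation} \label{kernel}
\langle f, k_a \rangle = (1 - |a|^2)^{\gamma/2} f (a) \, , \qquad f \in \B^2_\alpha \, .
\end{equation}
Polynomials being dense, $k_a$ tends weakly to $0$ as $|a| \to 1$.

Second, if $\sigma_a (z) = (a - z)/(1 - \bar a z)$ is the involution of $\D$ exchanging $0$ and
$a$, then
\[
U_a f = k_a \, (f \circ \sigma_a)
\]
defines an isometry of $\B^2_\alpha$. This is a change of variable, because
$|k_a|^2 = |\sigma_a'|^\gamma$ and $1 - |\sigma_a (z)|^2 = (1 - |z|^2) \, |\sigma_a' (z)|$.

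The third is the subordination principle (\cite[Theorem~1.7]{Duren}).

\begin{theorem} [Littlewood] \label{Littlewood}
Let $\psi \colon \D \to \D$ be analytic, with $\psi (0) = 0$. For $f$ analytic in $\D$,
$0 < p < \infty$ and $0 < r < 1$:
\[
\int_0^{2\pi} |f (\psi (r e^{i\theta}))|^p \, d\theta
\leq \int_0^{2\pi} |f (r e^{i\theta})|^p \, d\theta \, .
\]
In particular, $C_\psi$ is a contraction of $\B^2_\alpha$.
\end{theorem}

\section{Decompactification} \label{sec main}

\subsection{The main result}

\begin{definition}
The operator $C_\phi$ is called \emph{decompactifiable} on $\B^2_\alpha$ when, for some
$w \in \B^2_\alpha$, the operator $M_w C_\phi$ is bounded and non-compact on
$\B^2_\alpha$.\footnote{The index $\alpha$ is missing from the condition on $w$ in
\cite[Definition~4.1]{LLQR}; the introduction and the proof there have $w \in \B^2_\alpha$.}
\end{definition}

\begin{theorem} [Lef\`evre, Li, Queff\'elec, Rodr{\'\i}guez-Piazza] \label{main}
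For every $\alpha > -1$ and every analytic map $\phi \colon \D \to \D$, the operator $C_\phi$ is
decompactifiable on $\B^2_\alpha$ if and only if $\|\phi\|_\infty = 1$.
\end{theorem}

We deduce it from the next statement, which displays the weight and is proved in
Section~\ref{sec proof}.

\begin{theorem} \label{explicit}
Let $\phi \colon \D \to \D$ be analytic, $\zeta \in \T$, and $(a_n)_{n \geq 1}$ a sequence in
$\D$. Put $b_n = \phi (a_n)$ and $t_n = |\zeta - b_n|$, and assume that
\begin{equation} \label{lacunary}
t_{n + 1} \leq \delta \, t_n \quad \text{for all } n \, , \qquad
\text{where } \delta = 2^{- \gamma - 4} \, .
\end{equation}
Set
\[
v_n = (1 - |b_n|^2)^{\gamma/2} \, k_{a_n} \, , \qquad
q_n (z) = \frac{t_n \, (1 - \bar\zeta z)}{(t_n + 1 - \bar\zeta z)^2} \, .
\]
Then the function
\begin{equation} \label{weight}
w = \sum_{n = 1}^\infty (q_n \circ \phi)^2 \, v_n
\end{equation}
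is analytic in $\D$, and $T = M_w C_\phi$ satisfies:
\begin{itemize}
\item [$(i)$] $\| T f \| \leq 3 \cdot 2^\gamma \, \| f \|$ for all $f \in \B^2_\alpha$;
\item [$(ii)$] $|\langle T k_{b_m}, k_{a_m} \rangle| \geq 1/32$ for all $m \geq 1$.
\end{itemize}
\end{theorem}

\begin{proof} [Proof of Theorem~\ref{main}]
Suppose that $\|\phi\|_\infty = r < 1$, and let $w \in \B^2_\alpha$. Then
$\| M_w C_\phi f \| \leq \| w \| \sup_{|z| \leq r} |f (z)|$. By \eqref{kernel} and Montel's
theorem, a bounded sequence in $\B^2_\alpha$ has a subsequence converging uniformly on
$\{|z| \leq r\}$. Hence $M_w C_\phi$ is compact.

Suppose that $\|\phi\|_\infty = 1$. Some $\zeta \in \T$ lies in the closure of $\phi (\D)$, so there
are points $a_n$ satisfying \eqref{lacunary}. Take the weight \eqref{weight}. By $(i)$, $T$ is
bounded and $w = T 1 \in \B^2_\alpha$. By $(ii)$, $\| T k_{b_m} \| \geq 1/32$, whereas
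$k_{b_m} \to 0$ weakly. Hence $T$ is not compact.
\end{proof}

\subsection{Proof of Theorem~\ref{explicit}} \label{sec proof}

Each weight $v_n$ gives an operator of norm about $1$, and the factors $q_n$ keep these operators
apart. The first lemma is the textbook proof that composition operators are bounded (see
\cite{CM}), with the origin moved to $a_n$.

\begin{lemma} \label{blocks}
The operators $T_n = M_{v_n} C_\phi$ satisfy $\| T_n \| \leq 2^\gamma$ and
$\langle T_n k_{b_n}, k_{a_n} \rangle = 1$.
\end{lemma}

\begin{proof}
Write $a = a_n$ and $b = b_n$. The map $\psi = \sigma_b \circ \phi \circ \sigma_a$ fixes $0$, so
$U_a C_\psi U_b$ is a contraction. Now
\[
U_a C_\psi U_b f = k_a \, (k_b \circ \sigma_b \circ \phi) \, (f \circ \phi) \, ,
\]
and $|k_b| \geq 2^{-\gamma} (1 - |b|^2)^{\gamma/2}$ on $\D$. Thus
$|T_n f| \leq 2^\gamma \, |U_a C_\psi U_b f|$ on $\D$, whence $\| T_n \| \leq 2^\gamma$. Next, by
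\eqref{kernel}:
\[
\langle T_n k_b, k_a \rangle
= (1 - |a|^2)^{\gamma/2} (1 - |b|^2)^{\gamma/2} \, k_a (a) \, k_b (b) = 1 \, . \qedhere
\]
\end{proof}

The functions $q_n$ are an elementary substitute for P.~Beurling's interpolating functions (see
\cite[Chapter~VII, Section~2]{Garnett}), and the idea of patching with such functions is borrowed
from interpolation theory. We use no result of that theory.

\begin{lemma} \label{bumps}
For all $z \in \D$ and $m \geq 1$:
\[
\sum_{n} |q_n (z)|^2 \leq 3 \, , \qquad
\sum_{n \neq m} |q_n (b_m)|^2 \leq 3 \, \delta^2 \, , \qquad
|q_m (b_m)| \geq \frac{1}{4} \, .
\]
\end{lemma}

\begin{proof}
The number $x = 1 - \bar\zeta z$ has positive real part, so $|t_n + x| \geq \max (t_n, |x|)$ and
\begin{equation} \label{min}
|q_n (z)| \leq \min \bigg( \frac{t_n}{|x|} \, , \frac{|x|}{t_n} \bigg) \, .
\end{equation}
Split the indices according to whether $t_n \leq |x|$ or $t_n > |x|$. By \eqref{lacunary}, each
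group contributes at most $1 + \delta^2 + \delta^4 + \cdots \leq 3/2$ to the first sum.

For $z = b_m$, we have $|x| = t_m$. Then \eqref{min} gives $|q_n (b_m)| \leq \delta^{|n - m|}$,
and the second inequality follows. Finally, $|q_m (b_m)| \geq t_m^2 / (2 t_m)^2 = 1/4$.
\end{proof}

\begin{proof} [Proof of Theorem~\ref{explicit}]
We have $|v_n (z)| \leq (1 - |z|)^{-\gamma}$ and, by \eqref{min},
$|q_n \circ \phi| \leq t_n / (1 - |\phi|)$. So the series \eqref{weight} converges uniformly on
compact sets, and $w$ is analytic.

$(i)$ Observe that $T f = \sum_n (q_n \circ \phi) \, T_n (q_n f)$. The Cauchy-Schwarz inequality and
Lemma~\ref{bumps} give, at every point of $\D$:
\[
|T f|^2 \leq 3 \sum_n |T_n (q_n f)|^2 \, .
\]
We integrate, and apply Lemma~\ref{blocks} and then Lemma~\ref{bumps} again:
\[
\| T f \|^2 \leq 3 \cdot 4^\gamma \sum_n \| q_n f \|^2
= 3 \cdot 4^\gamma \int_\D \sum_n |q_n|^2 \, |f|^2 \, dA_\alpha
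\leq 9 \cdot 4^\gamma \, \| f \|^2 \, .
\]

$(ii)$ By \eqref{kernel}, pairing with $k_{a_m}$ is a multiple of the evaluation at $a_m$. Since
$\phi (a_m) = b_m$, we get:
\[
\langle T k_{b_m}, k_{a_m} \rangle
= \sum_n q_n (b_m)^2 \, \langle T_n k_{b_m}, k_{a_m} \rangle \, .
\]
By the two lemmas, the term $n = m$ has modulus at least $1/16$, and the moduli of the other terms
add up to at most $3 \, \delta^2 \, 2^\gamma < 1/32$.
\end{proof}

The proof of Theorem~\ref{main} is now complete.

\section{Complements} \label{sec complements}

\subsection{The spaces $\B^p_\alpha$ and $H^p$}

Let $\B^p_\alpha$ be the space of analytic functions in $L^p (A_\alpha)$. For $p < 1$ as well, an
operator is called compact when the image of the unit ball is relatively compact.

\begin{theorem}
Let $0 < p < \infty$, let $X$ be $H^p$ or $\B^p_\alpha$ with $\alpha > -1$, and let
$\phi \colon \D \to \D$ be analytic. There is $w \in X$ for which $M_w C_\phi$ is bounded and
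non-compact on $X$ if and only if $\|\phi\|_\infty = 1$.
\end{theorem}

\begin{proof}
Necessity follows from Montel's theorem, as before. For sufficiency, put $\gamma = 1$ if $X = H^p$.
In both cases, replace $\gamma$ by $s = 2\gamma/p$ in the definitions of $k_a$, $U_a$, $\delta$
and $v_n$, and define $w$ by \eqref{weight}. A change of variable shows that $U_a$ is an isometry
of $X$, so the proof of Lemma~\ref{blocks} gives $\| T_n \| \leq 2^s$.

By \eqref{min}, $\sum_n |q_n|^r \leq C_r := 2 / (1 - \delta^r)$ for each $r > 0$, on $\D$ and, by
continuity of the $q_n$, on $\T$. Hence
\[
|T f|^p \leq C_1^p \, \sup_n |T_n (q_n f)|^p \leq C_1^p \sum_n |T_n (q_n f)|^p \, .
\]
Integrating against $A_\alpha$, or over circles centered at $0$, we obtain:
\[
\| T f \|_X^p \leq C_1^p \, 2^{sp} \sum_n \| q_n f \|_X^p
\leq C_1^p \, 2^{sp} \, C_p \, \| f \|_X^p \, .
\]

The functional $F \mapsto (U_a F) (0) = (1 - |a|^2)^{s/2} F (a)$ has norm at most $1$ on $X$, and
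$\| k_b \|_X = \| U_b 1 \|_X = 1$. With this functional in place of
$\langle \, \cdot \, , k_a \rangle$, the proof of $(ii)$ gives $\| T k_{b_m} \|_X \geq 1/32$. As
$T k_{b_m} \to 0$ pointwise in $\D$, this sequence has no convergent subsequence in $X$.
\end{proof}

\subsection{Carleson measures}

Our proof bypasses \cite[Theorem~4.3]{LLQR}, which has its own interest. It too can be proved
briefly. We keep the gliding hump of \cite{LLQR}, but use normalized monomials instead of the
functions built there in Lemmas~4.4 and~4.5 and Proposition~4.6.

Let $S (\xi, h) = \{ z \in \D \, ; \ |z - \xi| < h \}$. Given $\gamma > 1$ and a finite positive
Borel measure $\nu$ on $\D$, put
\[
N_h (f) = \sup_{\xi \in \T}
\bigg( \frac{1}{h^\gamma} \int_{S (\xi, h)} |f|^2 \, d\nu \bigg)^{1/2} , \qquad 0 < h \leq 1 \, .
\]

\begin{theorem} [{\cite[Theorem~4.3]{LLQR}}]
Assume that $N_h (1) > 0$ for all $h$ and that $N_h (1) \to 0$ as $h \to 0$. Then some analytic
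function $u \in L^2 (\nu)$ satisfies $\sup_h N_h (u) < \infty$ and
$\limsup_{h \to 0} N_h (u) > 0$.
\end{theorem}

\begin{proof}
Let $c_j = \sup_h N_h (z^j) \in (0, \infty)$ and $f_j (z) = z^j / c_j$. For every $t \in (0, 1)$,
we have $c_j \geq (1 - t)^j N_t (1)$; so $f_j \to 0$ uniformly on compact sets. The annulus
$\{1 - t/2 < |z| < 1\}$ is covered by at most $C/t$ boxes $S (\xi, t)$, with $C$ absolute, and the
integral of $|f_j|^2$ on each of them is at most $t^\gamma$. Hence
$\limsup_j \| f_j \|_{L^2 (\nu)}^2 \leq C \, t^{\gamma - 1}$ for every $t$, that is, $f_j \to 0$ in
$L^2 (\nu)$.

Let $\eps_n = 2^{- n - 2}$ and $\beta_1 = 1$. Given $\beta_n$, choose $u_n$ among the $f_j$ with
\[
|u_n (z)| \leq \eps_n \ \text{ for } |z| \leq 1 - 1/n \, , \qquad
\| u_n \|_{L^2 (\nu)} \leq \eps_n \, \beta_n^{\gamma/2} \, .
\]
Then $N_h (u_n) \leq \eps_n$ for $h \geq \beta_n$. Since $u_n$ is bounded, we can choose
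$\beta_{n + 1} \in (0, \beta_n / 2]$ so that $N_h (u_n) \leq \eps_n$ for $h \leq \beta_{n + 1}$ as
well.

The function $u = \sum_n u_n$ is analytic and belongs to $L^2 (\nu)$. For $h$ in
$I_n = (\beta_{n + 1}, \beta_n]$, Minkowski's inequality gives
$|N_h (u) - N_h (u_n)| \leq \sum_{k \neq n} \eps_k \leq 1/4$. Moreover,
$\sup_{h \in I_n} N_h (u_n) = 1$, because $N_h (u_n) \leq \eps_n$ outside $I_n$. Therefore
\[
\frac{3}{4} \leq \sup_{h \in I_n} N_h (u) \leq \frac{5}{4} \qquad \text{for all } n \, .
\]
The result follows, since the intervals $I_n$ cover $(0, 1]$ and $\beta_n \to 0$.
\end{proof}

\end{document}
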